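\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Quadratic growth in the\\ planar Maxwell problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $n$ coplanar point charges of both signs can have at least $\frac{2}{27}(n+1)(n-8)$ nondegenerate equilibria in their plane, for the Coulomb potential and for every Riesz potential. This disproves the conjecture of linear growth for the planar Maxwell problem, in the form stated by Arustamyan, Cox, Lundberg, Perry and Rosen. For even Riesz exponents it shows that the maximal number of equilibria has order exactly $n^2$. We construct polynomials whose critical points cluster at many separated scales, and realise them as limits of potentials with only linearly many charges. We also obtain quadratic growth with charges $\pm 1$, for a large class of radial kernels, and superlinear growth with an arbitrarily slowly growing number of negative charges. The case when all charges are positive remains open.
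\end{abstract}

\section{Introduction}

Suppose that charges $q_1,\dots,q_n\in\R$ are fixed at distinct points $a_1,\dots,a_n$ of a plane, which we identify with $\C$. For an exponent $\alpha>0$, their Riesz potential is
\begin{equation}\label{RieszPotential}
V(z)=\sum_{j=1}^n\frac{q_j}{|z-a_j|^{\alpha}},\qquad z\in\C\setminus\{a_1,\dots,a_n\}.
\end{equation}
An \emph{equilibrium} is a critical point of $V$. It is \emph{nondegenerate} if the $2\times2$ Hessian of $V$ is invertible there. We write $M_\alpha(n)$ for the largest number of nondegenerate equilibria of a potential \eqref{RieszPotential} with at most $n$ charges. The main case is $\alpha=1$, when the equilibria are the points of the plane at which the electric field in $\R^3$ vanishes.

\begin{exm}\label{LogExm}
For the logarithmic potential $\sum_j q_j\log|z-a_j|$, which corresponds to $\alpha\to0$, the equilibria are the zeros of $\sum_j q_j/(z-a_j)$. So there are at most $n-1$ of them, whatever the signs of the charges. After adding $|z|^2/2$ to the potential there are at most $5n-5$, for $n\ge2$, by a theorem of Khavinson and Neumann \cite{KN}.
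\end{exm}

Maxwell \cite[Section 113]{Maxwell} proposed the bound $(n-1)^2$ for the number of equilibria of $n$ charges in space. This was recently disproved by Arathoon, Ball and Kvalheim \cite{ABK}, using five charges which are not coplanar. The planar problem was considered by Gabrielov, Novikov and Shapiro \cite{GNS}, and by Killian \cite{Killian}, who gave an exponential upper bound. For positive unit charges, \cite[Conjecture 1.8]{GNS} compares the equilibria with the cells of a Voronoi diagram, and in the plane there are only $O(n)$ such cells. Arustamyan, Cox, Lundberg, Perry and Rosen \cite[Problem 2]{ACLPR} state the planar problem for arbitrary real charges, together with the conjecture, attributed there to \cite{GNS}, that the following question has a positive answer.

\medskip
\emph{Does the maximal number $M_1(n)$ of equilibria in the planar Maxwell problem grow linearly with $n$?}
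\medskip

The precise Voronoi comparison is now known to fail, by work of Edelsbrunner, Fillmore and Oliveira \cite{EFO} and of Duan \cite{DuanGNS}. However, all the earlier lower bounds that we know of are linear in $n$. This includes the spatial examples of \cite{EFO} and \cite{ABK}, with about $25n/7$ and $10n$ equilibria respectively, and the planar examples with a centrifugal term of \cite{ACLPR}, with $5n-5$. In dimension one the growth is indeed linear: a nonconstant restriction of $V$ to a line has at most $2n-1$ critical points \cite{DuanLines,Oliveira}.

In this paper we answer the question in the negative. Our main result, Theorem \ref{RieszThm}, gives \emph{the quadratic lower bound}
\begin{equation*}
M_\alpha(n)\ \ge\ \frac{2}{27}(n+1)(n-8)\qquad\text{for all }\alpha>0,\ n\ge9.
\end{equation*}
For even $\alpha$ \emph{this determines the order of growth}, see Corollary \ref{EvenCor}.

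In Section \ref{GeneralSec} we construct polynomials of degree $N$ with about $\frac23N^2$ nondegenerate critical points. They involve at most one prescribed homogeneous polynomial in each degree. The point is that \emph{two such terms suffice to produce a number of critical points proportional to their degree, and different pairs of terms can be made to dominate at different scales}, see Proposition \ref{ScalesProp}.

In Section \ref{RieszSec} we realise these polynomials as limits of Riesz potentials with $3N$ charges. In Section \ref{UnitSec} we do the same with \emph{$4N+4$ charges equal to $\pm1$}, for more general kernels, proving Theorem \ref{UnitThm}. In Section \ref{FewSec} we show that \emph{linear growth already fails when almost all the charges are positive}, see Theorem \ref{FewThm}.

Separating scales by means of a Newton polygon is the idea behind Viro's patchworking \cite{Viro}, and it was applied to critical points of real polynomials by Shustin \cite{Shustin}. The polynomials of Section \ref{UnitSec} are biharmonic. G\'omez-Serrano, Koirala and Logunov \cite{GKL} superposed biharmonic polynomials at increasing radii in order to produce nested nodal loops. Tuning the charges so that many equilibria appear near a single point is also the approach of \cite{ABK}. What has to be achieved here is quadratically many critical points at a cost in charges which is only linear in the degree.

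\section{General argument}\label{GeneralSec}

We write $z=x+\ii y=re^{\ii\theta}$. A \emph{kernel} is a function $K(z)=\varphi(|z|^2)$, with $\varphi$ real analytic on $(0,\infty)$. A \emph{potential} for $K$ is a finite sum $\sum_jq_jK(z-a_j)$ with $q_j\in\R$. Polynomials are real polynomials in $x,y$, unless stated otherwise.

\begin{definition}\label{LimitDef}
Let $\cV$ be a set of potentials. A polynomial $P$ is a \emph{scaling limit} of $\cV$ if there are $V_i\in\cV$, with all charges outside a fixed disc centred at $0$, and positive numbers $\lambda_i,\delta_i$, with $\delta_i\to0$, such that
\begin{equation*}
\lambda_i\big(V_i(\delta_iz)-V_i(0)\big)\to P(z)
\end{equation*}
in $C^2$ on compact subsets of $\C$.
\end{definition}

By the implicit function theorem, if $f_i\to f$ in $C^2$ near a nondegenerate critical point $p$ of $f$, then any neighbourhood of $p$ contains, for large $i$, a nondegenerate critical point of $f_i$ with the same index. We refer to this fact as \emph{persistence}. A polynomial has finitely many nondegenerate critical points, so by choosing disjoint neighbourhoods we obtain the following.

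\begin{lem}\label{TransferLem}
If $P$ is a scaling limit of $\cV$, then some $V\in\cV$ has at least as many nondegenerate critical points of each index as $P$.
\end{lem}

\subsection{Model critical points}

We call a nonzero homogeneous polynomial $Z$ of degree $k\ge1$ \emph{hyperbolic} if it has $2k$ distinct zeros on the unit circle. The simplest example is $\re z^k$.

\begin{lem}\label{ModelLem}
If $Z$ is hyperbolic of degree $k$, then $(1-|z|^2)Z(z)$ has exactly $4k$ critical points in $\C\setminus\{0\}$, all nondegenerate. They are $2k$ saddles on the circle $|z|=1$, together with $k$ local minima and $k$ local maxima on the circle $|z|^2=k/(k+2)$.
\end{lem}

\begin{proof}
In polar coordinates the function is $g(r)T(\theta)$, where $g(r)=r^k-r^{k+2}$ and $T(\theta)=Z(e^{\ii\theta})$. Both $T$ and $T'$ are nonzero trigonometric polynomials of degree at most $k$, so each has at most $2k$ zeros modulo $2\pi$, counted with multiplicity. Hence the $2k$ zeros of $T$ are simple, and $T$ has alternating signs on the arcs between them. By Rolle's theorem each of these arcs contains exactly one zero of $T'$, which is simple. This zero is the maximum point of $|T|$ on the arc, so $TT''<0$ there.

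The critical equations are $g'T=gT'=0$. Since $g,g'$ have no common positive zero, and $T,T'$ have no common zero, the solutions are given by $g=T=0$ and by $g'=T'=0$. In these two cases the Hessian with respect to $(r,\theta)$ is, respectively,
\begin{equation*}
\begin{pmatrix}0&g'T'\\ g'T'&0\end{pmatrix},\qquad
\begin{pmatrix}g''T&0\\0&gT''\end{pmatrix}.
\end{equation*}
The first case gives $2k$ nondegenerate saddles with $r=1$. In the second case $r^2=k/(k+2)$, $g>0$ and $g''=-2kr^{k-2}<0$. So both diagonal entries have the sign of $-T$, and we find $k$ nondegenerate minima and $k$ nondegenerate maxima.
\end{proof}

\subsection{Separation of scales}

Fix $N\ge3$. Let $k_1<\dots<k_s=N-2$ be the positive integers which are at most $N-2$ and congruent to $N-2$ modulo $3$. Their sum is
\begin{equation*}
b(N):=\Big\lfloor\frac{N(N-1)}{6}\Big\rfloor.
\end{equation*}
Indeed both quantities equal $1,2,3$ for $N=3,4,5$, and both increase by $N+1$ when $N$ is replaced by $N+3$.

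Choose hyperbolic polynomials $H_1,\dots,H_s$ of degrees $k_1,\dots,k_s$. For $t>0$ consider the polynomial of degree $N$
\begin{equation}\label{Pt}
P_t(z)=\sum_{i=1}^s t^{3i^2-2i}\,\big(1-t^{4i}|z|^2\big)H_i(z).
\end{equation}

\begin{prop}\label{ScalesProp}
For all sufficiently small $t>0$, the polynomial $P_t$ has at least $b(N)$ local minima, $b(N)$ local maxima and $2b(N)$ saddles, all nondegenerate.
\end{prop}

\begin{proof}
Fix $j\in\{1,\dots,s\}$ and substitute $z=t^{-2j}\zeta$. The $i$-th summand in \eqref{Pt} becomes
\begin{equation*}
t^{3i^2-2i-2jk_i}\big(1-t^{4(i-j)}|\zeta|^2\big)H_i(\zeta),
\end{equation*}
and the lowest exponent of $t$ appearing in it is
\begin{equation*}
e_i=3i^2-2i-2jk_i-4\max(0,j-i).
\end{equation*}
Using $k_{i+1}=k_i+3$, we compute
\begin{equation*}
e_{i+1}-e_i=\begin{cases}6(i-j)+1\ge1&\text{if }i\ge j,\\ 6(i-j)+5\le-1&\text{if }i<j.\end{cases}
\end{equation*}
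So $e_i\ge e_j+1$ for $i\ne j$. Therefore, coefficient by coefficient,
\begin{equation*}
t^{-e_j}P_t(t^{-2j}\zeta)=(1-|\zeta|^2)H_j(\zeta)+O(t)\qquad\text{as }t\to0.
\end{equation*}
The critical points given by Lemma \ref{ModelLem} lie in $\frac12<|\zeta|<2$. By persistence, for small $t$ the polynomial $P_t$ has at least $k_j$ minima, $k_j$ maxima and $2k_j$ saddles, all nondegenerate, in the annulus $\frac12t^{-2j}<|z|<2t^{-2j}$. These annuli are disjoint for $t\le\frac12$, and we conclude by summing over $j$.
\end{proof}

\begin{exm}
For $N=6$ and $H_i=\re z^{k_i}$ we have
\begin{equation*}
P_t=t\,(1-t^4|z|^2)\re z+t^8(1-t^8|z|^2)\re z^4.
\end{equation*}
The first summand dominates at $|z|\sim t^{-2}$, where it gives $4$ critical points. The second dominates at $|z|\sim t^{-4}$, where it gives $16$ more.
\end{exm}

\subsection{Main results}

It remains to choose the $H_i$ so that $P_t$ is a scaling limit of potentials with few charges. In doing so, $t$ is fixed once and for all by Proposition \ref{ScalesProp}. Taking $H_i$ to be Gegenbauer polynomials leads to the following.

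\begin{thm}\label{RieszThm}
Let $\alpha>0$ and $N\ge3$. There is a potential \eqref{RieszPotential} with at most $3N$ charges which has at least $b(N)$ local minima, $b(N)$ local maxima and $2b(N)$ saddles, all nondegenerate. In particular, for $n\ge9$,
\begin{equation*}
M_\alpha(n)\ \ge\ 4\,b\big(\lfloor n/3\rfloor\big)\ \ge\ \frac{2}{27}(n+1)(n-8).
\end{equation*}
\end{thm}

When $\alpha$ is an even integer there is a standard upper bound of the same order (compare \cite[Section 2]{EFO}). Multiplying $\nabla V$ by $\prod_j|z-a_j|^{\alpha+2}$ gives two polynomials of degree at most $(\alpha+2)(n-1)+1$, and each nondegenerate equilibrium is a nondegenerate common zero of these. So B\'ezout's theorem applies.

\begin{cor}\label{EvenCor}
If $\alpha$ is a positive even integer, then for $n\ge9$
\begin{equation*}
\frac{2}{27}(n+1)(n-8)\le M_\alpha(n)\le\big((\alpha+2)(n-1)+1\big)^2.
\end{equation*}
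\end{cor}

Quadratic growth requires neither charges of different sizes nor a power law. We call a kernel $K$ \emph{admissible} if there is no $\lambda\in\R$ such that $\Delta K-\lambda K$ is a polynomial in $|z|^2$, where $\Delta=\del_x^2+\del_y^2$.

\begin{thm}\label{UnitThm}
Let $K$ be admissible and $N\ge3$. One can place $2N+2$ charges $+1$ and $2N+2$ charges $-1$ at distinct points of two concentric circles, so that their potential has at least $b(N)$ local minima, $b(N)$ local maxima and $2b(N)$ saddles, all nondegenerate. For $n=4N+4$ this gives $n^2/24-O(n)$ equilibria.
\end{thm}

\begin{exm}
The Riesz kernels $r^{-\alpha}$, the Yukawa kernels $e^{-\kappa r}/r$ and the Lennard-Jones kernel $r^{-12}-r^{-6}$ are admissible, since in each case $\Delta K-\lambda K$ is unbounded near $0$. The logarithmic kernel is not admissible, and by Example \ref{LogExm} the conclusion of Theorem \ref{UnitThm} fails for it.
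\end{exm}

Finally, a simpler construction needs only a small number of negative charges.

\begin{thm}\label{FewThm}
Let $\alpha>0$, and let $\ell,m\ge1$ be integers. There is a potential \eqref{RieszPotential}, made of $m$ equal positive charges and at most $(\ell+1)(2\ell+5)$ further charges, with at least $\ell m$ nondegenerate equilibria.

Consequently, for any function $u(n)\to\infty$, the number of nondegenerate equilibria is not $O(n)$ on the class of systems of at most $n$ charges of which at most $u(n)$ are negative.
\end{thm}

\begin{rmk}[Centrifugal term]
The main object of \cite{ACLPR} is the function $|z|^2/2+V$, with $\alpha=1$ and positive charges. The authors conjecture that its maximal number of critical points grows linearly, and ask whether it equals $5n-5$. Both statements fail if charges of both signs are allowed. Indeed, by persistence, $|z|^2/2+\Lambda V$ has at least as many nondegenerate critical points as $V$ when $\Lambda$ is large. For instance, with $n=72$ we obtain $4b(24)=368>5n-5$.
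\end{rmk}

\begin{rmk}[What remains open]
For positive charges \eqref{RieszPotential} is strictly subharmonic, so it has no local maxima and $P_t$ cannot be a scaling limit. Thus our results do not decide whether the growth is linear for positive charges, which is the setting of \cite[Conjecture 1.8]{GNS} and of \cite[Problem 1]{ACLPR}. They also do not decide whether $M_1(n)\le(n-1)^2$ for large $n$. They show that no bound of smaller order can hold.
\end{rmk}

\section{Riesz case}\label{RieszSec}

In this section $K(z)=|z|^{-\alpha}$, and we put $\nu=\alpha/2$.

\subsection{Gegenbauer expansions}

For $\mu>0$ and $|z|<1$ we have the expansion in homogeneous polynomials
\begin{equation*}
G_\mu(z):=|1-z|^{-2\mu}=(1-2x+r^2)^{-\mu}=\sum_{l\ge0}Z^\mu_l(z),\qquad Z_l^\mu=r^lC_l^\mu(\cos\theta),
\end{equation*}
where $C_l^\mu$ is the Gegenbauer polynomial of degree $l$. It has $l$ distinct zeros in $(-1,1)$, see \cite[Theorem 3.3.1 and Section 4.7]{Szego}. So $Z_l^\mu$ is hyperbolic for $l\ge1$.

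Consider the space of homogeneous polynomials of degree $l$
\begin{equation*}
E_l=\operatorname{span}_\R\big\{Z_l^\nu,\ \del_y^2Z_{l+2}^\nu\big\}.
\end{equation*}

\begin{lem}\label{GegenbauerLem}
For all $l\ge0$ we have $Z_l^{\nu+1}\in E_l$ and $|z|^2Z_l^{\nu+1}\in E_{l+2}$.
\end{lem}

\begin{proof}
Write $\mathcal E=x\del_x+y\del_y$. We have
\begin{gather*}
G_\nu=(1-2x+r^2)G_{\nu+1},\qquad \mathcal EG_\nu=2\nu(x-r^2)G_{\nu+1},\\
\del_xG_\nu=2\nu(1-x)G_{\nu+1},\qquad \Delta G_\nu=4\nu^2G_{\nu+1}.
\end{gather*}
The first three identities give
\begin{equation}\label{GIdentities}
\del_xG_\nu=(\mathcal E+2\nu)G_\nu,\qquad \nu(1-r^2)G_{\nu+1}=(\mathcal E+\nu)G_\nu.
\end{equation}
We compare homogeneous parts. The first identity in \eqref{GIdentities} says that $\del_xZ^\nu_{l+1}=(l+2\nu)Z_l^\nu$. Hence
\begin{equation*}
4\nu^2Z_l^{\nu+1}=\Delta Z^\nu_{l+2}=(l+2\nu)(l+1+2\nu)Z_l^\nu+\del_y^2Z^\nu_{l+2}\in E_l.
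\end{equation*}
The second identity in \eqref{GIdentities} then gives
\begin{equation*}
r^2Z_l^{\nu+1}=Z_{l+2}^{\nu+1}-\frac{l+2+\nu}{\nu}Z_{l+2}^\nu\in E_{l+2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Realisation by charges}

We will use the following consequence of Taylor's theorem. Suppose $P=P_1+\dots+P_N$, with $P_l$ homogeneous of degree $l$. Let $u_l$ be a smooth function near $0$ whose Taylor polynomial of order $l$ is $u_l(0)+P_l$. Then, setting $U_\delta=\sum_l\delta^{-l}u_l$, we have
\begin{equation}\label{JetLimit}
U_\delta(\delta z)-U_\delta(0)=P(z)+O(\delta)\qquad\text{as }\delta\to0,
\end{equation}
in $C^2$ on compact sets.

\begin{prop}\label{RieszLimitProp}
Every $P\in E_1\oplus\dots\oplus E_N$ is a scaling limit of the set of potentials with at most $3N$ charges.
\end{prop}

\begin{proof}
For $j=1,\dots,N$ and $|z|<1$ we have $K(z-j)=j^{-\alpha}G_\nu(z/j)$, so
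\begin{equation*}
K(z-j)=\sum_{l\ge0}j^{-\alpha-l}Z_l^\nu,\qquad (\del_y^2K)(z-j)=\sum_{l\ge0}j^{-\alpha-l-2}\,\del_y^2Z_{l+2}^\nu.
\end{equation*}
The matrices $(j^{-\alpha-l})$ and $(j^{-\alpha-l-2})$, with $1\le j,l\le N$, are invertible, since each is the product of an invertible diagonal matrix and a Vandermonde matrix with distinct nodes. So every element of $E_l$, $1\le l\le N$, is the Taylor polynomial of order $N$, up to a constant, of a linear combination of these $2N$ functions. By \eqref{JetLimit}, there are real numbers $p_j,c_j$, depending on $\delta$, such that
\begin{equation*}
U_\delta(z)=\sum_{j=1}^N\big(p_jK(z-j)+c_j(\del_y^2K)(z-j)\big)
\end{equation*}
satisfies $U_\delta(\delta z)-U_\delta(0)\to P$ in $C^2$ on compact sets.

We now replace each second derivative by a second difference. For $h>0$ put
\begin{equation*}
V_{\delta,h}(z)=\sum_{j=1}^N\Big(\big(p_j-\frac{2c_j}{h^2}\big)K(z-j)+\frac{c_j}{h^2}K(z-j-\ii h)+\frac{c_j}{h^2}K(z-j+\ii h)\Big).
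\end{equation*}
This is a potential with at most $3N$ charges, all lying in $|z|\ge1$. For fixed $\delta$ it converges to $U_\delta$ in $C^2$ on the disc $|z|\le\frac12$, as $h\to0$. Choose $h=h(\delta)$ so that the $C^2$ norm of the difference on this disc is at most $\delta$. Then $V_{\delta,h}(\delta z)-V_{\delta,h}(0)\to P$ in $C^2$ on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RieszThm}]
Take $H_i=Z_{k_i}^{\nu+1}$ in \eqref{Pt}, and fix $t$ as in Proposition \ref{ScalesProp}. By Lemma \ref{GegenbauerLem} we have $P_t\in E_1\oplus\dots\oplus E_N$. The first claim now follows from Proposition \ref{RieszLimitProp} and Lemma \ref{TransferLem}.

For the second claim take $N=\lfloor n/3\rfloor\ge(n-2)/3$. Since $N(N-1)$ is congruent to $0$ or $2$ modulo $6$, we find
\begin{equation*}
4b(N)\ge\frac23\big(N(N-1)-2\big)=\frac23(N+1)(N-2)\ge\frac2{27}(n+1)(n-8).\qedhere
\end{equation*}
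\end{proof}

\section{Unit charge case}\label{UnitSec}

Now $K=\varphi(|z|^2)$ is any admissible kernel. The charges are fixed to be $\pm1$, so we can only vary their positions. We move them along two circles. The Taylor coefficients of the potential then depend linearly on the Fourier coefficients of the two charge distributions, and we can prescribe these.

\subsection{Fourier coefficients}

For $\psi=(\psi_0,\dots,\psi_{2N+1})\in\R^{2N+2}$ define
\begin{equation*}
m_k(\psi)=\sum_{j=0}^{2N+1}(-1)^je^{-\ii k\psi_j}.
\end{equation*}
Note that $m_0$ vanishes identically. Let $\psi^0$ be the regular configuration, given by $\psi_j^0=\pi j/(N+1)$.

\begin{lem}\label{SlidingLem}
The map $(m_1,\dots,m_N)\colon\R^{2N+2}\to\C^N$ sends every neighbourhood of $\psi^0$ onto a neighbourhood of $0$.
\end{lem}

\begin{proof}
For $1\le k\le N$ the number $\omega=-e^{-\ii\pi k/(N+1)}$ satisfies $\omega^{2N+2}=1$ and $\omega\ne1$. So $m_k(\psi^0)=\sum_j\omega^j=0$.

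It is enough to show that the differential at $\psi^0$ is surjective. Suppose $\re\sum_k\eta_k\,dm_k$ vanishes at $\psi^0$, for some $\eta_k\in\C$. Evaluating on $\del/\del\psi_j$, we see that the trigonometric polynomial
\begin{equation*}
\re\sum_{k=1}^N(-\ii k\eta_k)e^{-\ii k\theta}
\end{equation*}
vanishes at the $2N+2$ points $\theta=\psi_j^0$. Its degree is at most $N$, so it vanishes identically, and all the $\eta_k$ are zero.
\end{proof}

\subsection{Choice of radii}

For a radial function $\chi(|z|^2)$ we have
\begin{equation*}
\del_z^k\,\chi(|z|^2)=\bar z^k\chi^{(k)}(|z|^2),\qquad \del_z\del_{\bar z}\,\chi(|z|^2)=(L\chi)(|z|^2),
\end{equation*}
where $(L\chi)(\sigma)=(\sigma\chi'(\sigma))'$. So, for $k,p\ge0$, the coefficient of $z^k|z|^{2p}$ in the Taylor series of $K(z-\rho e^{\ii\beta})$ at $0$ is $\gamma_{k,p}(\rho)e^{-\ii k\beta}$, where
\begin{equation*}
\gamma_{k,p}(\rho)=\frac{(-\rho)^k\,(L^p\varphi)^{(k)}(\rho^2)}{(k+p)!\,p!}.
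\end{equation*}

\begin{lem}\label{RadiiLem}
There are distinct $\rho_1,\rho_2>0$ such that the matrices
\begin{equation*}
\Gamma_k=\begin{pmatrix}\gamma_{k,0}(\rho_1)&\gamma_{k,0}(\rho_2)\\ \gamma_{k,1}(\rho_1)&\gamma_{k,1}(\rho_2)\end{pmatrix},\qquad1\le k\le N,
\end{equation*}
are all invertible.
\end{lem}

\begin{proof}
The functions $\varphi^{(k)}$ and $(L\varphi)^{(k)}$ are linearly independent. Otherwise $c_1L\varphi+c_0\varphi$ is a polynomial in one variable, for some real $(c_0,c_1)\ne(0,0)$. Since $\Delta K=4(L\varphi)(|z|^2)$, this contradicts admissibility if $c_1\ne0$. If $c_1=0$ then $\varphi$ is a polynomial, hence so is $L\varphi$, and this contradicts admissibility with $\lambda=0$.

It follows that each $\det\Gamma_k$ is a real analytic function of $(\rho_1,\rho_2)\in(0,\infty)^2$ which is not identically zero. The same is then true of their product. At a point where the product is nonzero we necessarily have $\rho_1\ne\rho_2$.
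\end{proof}

\subsection{Biharmonic limits}

Fix radii as in Lemma \ref{RadiiLem}. Let $\cV$ be the set of potentials
\begin{equation*}
V(z)=\sum_{c=1}^2\ \sum_{j=0}^{2N+1}(-1)^jK\big(z-\rho_ce^{\ii\psi_j^{(c)}}\big),
\end{equation*}
where $\psi^{(1)},\psi^{(2)}$ are close enough to $\psi^0$ for the $4N+4$ points to be distinct. Since $m_0=0$, the Taylor expansion of $V$ has no radial terms. It takes the form
\begin{equation}\label{TaylorV}
V(z)=2\re\sum_{\substack{k\ge1,\ p\ge0\\ k+2p\le N}}v_{k,p}\,z^k|z|^{2p}+R(z),\qquad v_{k,p}=\sum_{c=1}^2\gamma_{k,p}(\rho_c)\,m_k(\psi^{(c)}).
\end{equation}
The charges have fixed size and stay on fixed circles. So near $0$ the derivatives of $R$ of order $i\le2$ are $O(|z|^{N+1-i})$, uniformly for $V\in\cV$.

\begin{prop}\label{UnitLimitProp}
For all $A_k,B_k\in\C$, the polynomial
\begin{equation*}
P(z)=2\re\sum_{k=1}^{N-2}\big(A_k+B_k|z|^2\big)z^k
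\end{equation*}
is a scaling limit of $\cV$.
\end{prop}

\begin{proof}
For small $\delta>0$ we require $m_{N-1}$ and $m_N$ to vanish on both circles, and
\begin{equation*}
\begin{pmatrix}m_k(\psi^{(1)})\\ m_k(\psi^{(2)})\end{pmatrix}=\Gamma_k^{-1}\begin{pmatrix}\delta^{N-k+1/2}A_k\\ \delta^{N-k-3/2}B_k\end{pmatrix},\qquad1\le k\le N-2.
\end{equation*}
The right hand side is $O(\delta^{N-k-3/2})$, and so it tends to $0$. By Lemma \ref{SlidingLem} these conditions are satisfied by some $V_\delta\in\cV$, once $\delta$ is small enough.

We substitute $\delta z$ in \eqref{TaylorV} and estimate in $C^2$ on a compact set. The terms with $k\le N-2$ and $p\le1$ add up to exactly $\delta^{N+1/2}P(z)$. The terms with $k=N-1,N$ vanish. A term with $k\le N-2$ and $p\ge2$ is
\begin{equation*}
O\big(\delta^{N-k-3/2}\,\delta^{k+2p}\big)=O\big(\delta^{N+5/2}\big).
\end{equation*}
Finally $R(\delta z)=O(\delta^{N+1})$. Thus $V_\delta(0)=0$ and
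\begin{equation*}
\delta^{-N-1/2}\,V_\delta(\delta z)=P(z)+O(\delta^{1/2}).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{UnitThm}]
Take $H_i=\re z^{k_i}$ in \eqref{Pt}, and fix $t$ as in Proposition \ref{ScalesProp}. Then $P_t$ has the form required by Proposition \ref{UnitLimitProp}, and we conclude by Lemma \ref{TransferLem}.
\end{proof}

\section{Few negative charges}\label{FewSec}

We return to $K(z)=|z|^{-2\nu}$, $\nu=\alpha/2$, and write $(\nu)_p=\nu(\nu+1)\cdots(\nu+p-1)$. If we allow quadratically many charges, then any polynomial can be approximated.

\begin{lem}\label{AllPolyLem}
Every polynomial $Q$ of degree at most $d$ with $Q(0)=0$ is a scaling limit of the set of potentials with at most $d(d+3)/2$ charges.
\end{lem}

\begin{proof}
The functions
\begin{equation*}
\del_z^p\del_{\bar z}^qK=(-1)^{p+q}(\nu)_p(\nu)_q\,z^{-p}\bar z^{-q}K,\qquad p,q\ge0,
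\end{equation*}
are linearly independent on $\C\setminus\{0\}$. So no nonzero linear functional annihilates the Taylor polynomials of order $d$ at $0$ of all the functions $K(z-a)$, $a\ne0$. Hence $d(d+3)/2$ of these Taylor polynomials form a basis for the polynomials of degree at most $d$ modulo constants. The claim follows from \eqref{JetLimit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FewThm}]
Let $Q(z)=g(|z|^2)$, where $g(0)=0$ and $g'(\sigma)=\prod_{j=1}^\ell(\sigma-j)$. As a function of $r$, it has nondegenerate critical points at $r=1,\sqrt2,\dots,\sqrt\ell$. Fix $\rho>\sqrt\ell$, and let $W$ be the potential of unit charges at the points $\rho e^{2\pi\ii j/m}$, $0\le j<m$. Expanding $(1-z/a)^{-\nu}(1-\bar z/\bar a)^{-\nu}$ for each of these points $a$ gives, for $r<\rho$,
\begin{equation*}
W=m\rho^{-\alpha}\sum_{\substack{p,q\ge0\\ p\equiv q\bmod m}}\frac{(\nu)_p(\nu)_q}{p!\,q!}\Big(\frac r\rho\Big)^{p+q}\cos\big((p-q)\theta\big).
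\end{equation*}
So, on each of the $m$ rays $\theta\in\frac{2\pi}m\Z$, we have $\del_\theta W=0$ and $\del_\theta^2W<0$ for $0<r<\rho$.

Fix a small $\varepsilon>0$. The restriction of $F=Q+\varepsilon W$ to each of these rays has a nondegenerate critical point near each of the radii $1,\sqrt2,\dots,\sqrt\ell$. Since $\del_\theta F$ vanishes along the ray, this is a critical point of $F$. Its Hessian in polar coordinates is diagonal, with nonzero entries $\del_r^2F$ and $\varepsilon\,\del_\theta^2W$. Thus $F$ has at least $\ell m$ nondegenerate critical points.

We apply Lemma \ref{AllPolyLem} with $d=2\ell+2$. By the homogeneity of $K$, a rescaled potential $\lambda V(\delta z)$ is again a potential. So there are potentials $V_i$, each with at most $(\ell+1)(2\ell+5)$ charges, whose positions tend to infinity, such that $V_i-V_i(0)\to Q$ in $C^2$ on compact sets. By persistence, $V_i+\varepsilon W$ has at least $\ell m$ nondegenerate equilibria for large $i$.

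For the last claim choose $\ell=\ell(n)\to\infty$ with $(\ell+1)(2\ell+5)\le\min(u(n),n/2)$, and take $m=\lfloor n/2\rfloor$.
\end{proof}

\end{document}
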